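\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\begin{document}
\title[A short proof of $C^{1,\alpha}$ estimates]{A short proof of the Ara\'ujo--Zhang $C^{1,\alpha}$ estimate for quasilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the interior $C^{1,\alpha}$ estimate of Ara\'ujo and Zhang for equations of $p$-Laplace type
$$-\dv a(x,\nabla u)=f$$
with H\"older coefficients and $f\in L^q$, $q>n$. The proof works for all $p>1$ and uses no compactness, no linear Schauder theory and no prior regularity of $u$. The limiting exponent is that of the ordinary interior estimate for constant coefficients, normalized to be right-continuous in the ellipticity ratio.
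\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the gradient estimate of Ara\'ujo and Zhang \cite[Theorem 1.1]{AZ} for weak solutions of
\begin{equation}\label{eq}
-\dv a(x,\nabla u)=f\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain and $n\ge2$. Let $1<p<\infty$ and $0<\lambda\le\Lambda$. The field $a$ is continuous, is $C^1$ in $\xi$ (away from $\xi=0$ if $p<2$), and obeys
\begin{equation}\label{structure}
\left\{
\begin{array}{c}
|a(x,\xi)|+|\partial_\xi a(x,\xi)|\,|\xi|\le\Lambda|\xi|^{p-1},\\[0.1cm]
\langle\partial_\xi a(x,\xi)z,z\rangle\ge\lambda|\xi|^{p-2}|z|^2,\\[0.1cm]
|a(x,\xi)-a(y,\xi)|\le\omega(|x-y|)\,|\xi|^{p-1}.
\end{array}
\right.
\end{equation}
The data satisfy
\begin{equation}\label{data}
\omega(r)\le Hr^\sigma,\qquad f\in L^q(\Omega),\qquad 0<\sigma<1,\quad n<q\le\infty.
\end{equation}
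The model is $a(x,\xi)=c(x)|\xi|^{p-2}\xi$, with $c$ H\"older continuous and bounded away from zero.

H\"older continuity of the gradient, with an unspecified exponent, goes back to Ural'tseva \cite{U}, DiBenedetto \cite{DB} and Tolksdorf \cite{To}. Kuusi and Mingione \cite{KM} bounded the oscillation of $\nabla u$ by potentials of $f$, and Teixeira \cite{Te} found the sharp growth of $u$ at its critical points. The proof in \cite{AZ} builds on \cite{Te,ATU}. It starts from the $C^1$ theory for \eqref{eq}, runs a compactness iteration where the gradient is small, runs a Schauder iteration where it is not, and matches the two regimes. For the $p$-Poisson equation, Lee and Oh \cite[Section 2]{LO} have recently given a blow-up argument, which separates bounded from unbounded slopes.

Two exponents enter the statement. The first comes from the data: with $n/\infty=0$, put
$$
\alpha_{\sigma,p,q}:=\min\Big\{\sigma,1-\frac nq\Big\}\cdot\min\Big\{1,\frac1{p-1}\Big\}.
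$$
The second is the maximal exponent for constant coefficients. Let $\A(\lambda,\Lambda)$ be the class of fields $b=b(\xi)$ satisfying \eqref{structure} with $\omega\equiv0$. By the classical theory \cite{DB,To,Li}, for $b\in\A(\lambda,\Lambda)$ every weak solution of
\begin{equation}\label{hom}
\dv b(\nabla h)=0
\end{equation}
in $B_1$ is $C^1$ and satisfies
\begin{equation}\label{plain}
[\nabla h]_{\gamma,B_{1/2}}\le C_0\sup_{B_1}|\nabla h|,
\end{equation}
for some $\gamma\in(0,1)$ and $C_0$ common to the whole class. It is through a uniform estimate of this kind that the maximal exponent is used in \cite[Lemma 2.2]{AZ}. The usual versions, with $\|h\|_{L^\infty}$ or $\|\nabla h\|_{L^p}$ on the right, imply \eqref{plain}.

For fixed $n$ and $p$, the supremum of such $\gamma$ is a nonincreasing function of $\Lambda/\lambda$. We call it $\alpha_m$, with the convention that at a jump, should there be one, we take the limit from the right.

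\begin{thm}\label{main}
Assume \eqref{structure} and \eqref{data}, and let $u\in W^{1,p}(\Omega)$ be a weak solution of \eqref{eq}. If
$$0<\alpha<\alpha_m\quad\text{and}\quad\alpha\le\alpha_{\sigma,p,q},$$
then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$, and for every $K\Subset\Omega$,
\begin{equation}\label{mainest}
|\nabla u(x)-\nabla u(y)|\le C|x-y|^\alpha,\qquad x,y\in K.
\end{equation}
The constant $C$ depends only on $n,p,q,\sigma,\lambda,\Lambda,\alpha,H$, $\|f\|_{L^q}$, $\|\nabla u\|_{L^p}$ and $\dist(K,\partial\Omega)$.
\end{thm}

This is the theorem of \cite{AZ}, including the endpoint $\alpha=\alpha_{\sigma,p,q}$, and without the restriction $p>2-1/n$ made there.

The convention at jumps is ours, and can affect at most countably many ratios $\Lambda/\lambda$. The Appendix removes it when $\partial_\xi a$ has a scale-invariant modulus of continuity, on which $C$ then depends. We do not claim the unnormalized exponent at a jump without such a modulus. The argument of \cite{AZ} does not give that case either: the proof of \cite[Lemma 5.1]{AZ} uses the continuity of $\partial_\xi a$, so its constant depends on a modulus for every ratio. (Mollifying the planar example following \cite[Theorem 1]{ACFJK} shows that this dependence cannot be dropped from that lemma.)

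Our proof rests on one observation. If $\nabla h$ stays very close to a vector $\xi\ne0$, we can magnify $\nabla h-\xi$ to a fixed size, and the magnified function solves another equation with almost the same structure constants. So \eqref{plain} improves itself: $\nabla h$ may be replaced by $\nabla h-\xi$ on the right, with no loss in $\gamma$. After that the critical set of $u$ plays no role, and one energy comparison and one induction finish the proof.

These last two steps are Campanato's freezing method \cite{C}, which is standard for $p$-growth equations; see \cite{Ma,Li,KM} and the recent \cite{An,DTU}. In \cite{ACFJK} the Schauder estimate is obtained up to the constant coefficient exponent for $n=p=2$, in a class of fields that is already invariant under translations of the gradient. For the $p$-Laplacian, decay estimates near a nonzero slope are usually proved by linearization, as in \cite{BDW}. Lemma \ref{tilt} takes the place of that step. The logarithmic cut-off and the weighted maximum used in Section \ref{sec2} are standard devices; our contribution is the magnification of the field and the resulting shortening of the proof.

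\subsection*{Notations}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and
$$
[g]_{\gamma,B}:=\sup_{x\ne y\in B}\frac{|g(x)-g(y)|}{|x-y|^\gamma},\qquad
\|g\|_B:=\Big(\frac1{|B|}\int_B|g|^p\Big)^{1/p}.
$$
Constants $c,C,C_i$ are positive and depend at most on the quantities listed in Theorem \ref{main}.

\subsection*{Organization of the paper}
Section \ref{sec2} treats constant coefficients, Section \ref{sec3} contains the comparison estimate, and Section \ref{sec4} proves Theorem \ref{main}. The Appendix is not needed for that proof.

\section{Estimates for constant coefficients}\label{sec2}

Fix $\gamma=(\alpha+\alpha_m)/2$. By the definition of $\alpha_m$, there are $\delta\in(0,\lambda)$ and $C_0$, depending only on $n,p,\lambda,\Lambda,\alpha$, such that \eqref{plain} holds for all fields in $\A(\lambda-\delta,\Lambda+\delta)$. In this section we deduce the following.

\begin{prop}\label{decay}
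Let $b\in\A(\lambda,\Lambda)$ and let $h\in W^{1,p}(B_r(x_0))$ solve \eqref{hom}. Then for every $\xi\in\R^n$,
$$
\sup_{B_{r/4}(x_0)}|\nabla h-\xi|+r^\gamma[\nabla h]_{\gamma,B_{r/8}(x_0)}\le C_1\|\nabla h-\xi\|_{B_r(x_0)}.
$$
\end{prop}

We begin with the version that has a supremum on the right.

\begin{lem}\label{tilt}
Let $b\in\A(\lambda,\Lambda)$ and let $h$ solve \eqref{hom} in $B_1$. Then for every $\xi\in\R^n$,
$$[\nabla h]_{\gamma,B_{1/2}}\le C\sup_{B_1}|\nabla h-\xi|.$$
\end{lem}

\begin{proof}
For $\xi=0$ this is \eqref{plain}. Otherwise, replacing $h$ by $h/|\xi|$ and $b$ by $|\xi|^{1-p}b(|\xi|\,\cdot)\in\A(\lambda,\Lambda)$, we may assume $|\xi|=1$.

Let $0<\tau\le1/2$ and $\rho=\tau e^{-2/\tau}$. Choose a smooth $\chi:\R^n\to[0,1]$ with
$$
\chi=1\ \text{ on }\overline{B_\rho},\qquad \chi=0\ \text{ outside }B_\tau,\qquad |\eta|\,|\nabla\chi(\eta)|\le\tau.
$$
A function of $\log|\eta|$ will do, since $\log(\tau/\rho)=2/\tau$. For $0<t\le1$ define the field
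$$
b_t(\xi+\eta):=(1-\chi(\eta))\,b(\xi+\eta)+\chi(\eta)\Big[b(\xi)+\frac{b(\xi+t\eta)-b(\xi)}t\Big].
$$
We claim that, if $\tau$ is small enough,
\begin{equation}\label{class}
b_t\in\A(\lambda-\delta,\Lambda+\delta)\quad\text{for all }0<t\le1.
\end{equation}
As $b_t=b$ outside $B_\tau(\xi)$, only $|\eta|\le\tau$ needs checking. The constants in $O(\cdot)$ below depend only on $n,p,\Lambda$. Since $Db=O(1)$ on $B_{1/2}(\xi)$, both $b(\xi+\eta)$ and the square bracket equal $b(\xi)+O(|\eta|)$. The term containing $\nabla\chi$ in $Db_t$ is therefore $O(\tau)$, and
\begin{align*}
b_t(\xi+\eta)&=b(\xi)+O(\tau),\\
Db_t(\xi+\eta)&=(1-\chi(\eta))\,Db(\xi+\eta)+\chi(\eta)\,Db(\xi+t\eta)+O(\tau).
\end{align*}
By \eqref{structure}, both $A=Db(\xi+\eta)$ and $A=Db(\xi+t\eta)$ satisfy
$$
|b(\xi)|+|A|\le\Lambda+O(\tau),\qquad\langle Az,z\rangle\ge(\lambda-O(\tau))|z|^2.
$$
These conditions are convex in $A$, so they hold for $A=Db_t(\xi+\eta)$ as well. Since $|\xi+\eta|=1+O(\tau)$, we get \eqref{class} for some $\tau=\tau(n,p,\Lambda,\delta)$. This also fixes $\rho$.

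Now let $\varepsilon=\sup_{B_1}|\nabla h-\xi|$, which we may assume positive and finite. If $\varepsilon>\rho$, then \eqref{plain} gives $[\nabla h]_{\gamma,B_{1/2}}\le C_0(1+\varepsilon)\le2C_0\varepsilon/\rho$. If $\varepsilon\le\rho$, put
$$
t=\frac\varepsilon\rho,\qquad\tilde h(x)=\xi\cdot x+\frac{h(x)-\xi\cdot x}t.
$$
Then $|\nabla\tilde h-\xi|\le\rho$, so
$$b_t(\nabla\tilde h)=b(\xi)+\frac{b(\nabla h)-b(\xi)}t,$$
which is divergence free. By \eqref{class} we may apply \eqref{plain} to $\tilde h$, and again
\[
[\nabla h]_{\gamma,B_{1/2}}=t\,[\nabla\tilde h]_{\gamma,B_{1/2}}\le2C_0\varepsilon/\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
The rescaling $h(x_0+rx)/r$ preserves \eqref{hom}, so we work in $B_1$. Put $g=\nabla h-\xi$ and let $y$ maximize $(\frac12-|x|)^n|g(x)|$ over $\overline{B_{1/2}}$. We may assume that the maximum is positive. With $2s=\frac12-|y|$, maximality gives $|g|\le2^n|g(y)|$ in $B_s(y)$. By Lemma \ref{tilt}, rescaled to this ball,
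$$|g(x)-g(y)|\le C\,(|x-y|/s)^\gamma\,|g(y)|\quad\text{in }B_{s/2}(y).$$
Hence $|g|\ge|g(y)|/2$ in $B_{cs}(y)$ for a small $c$, and
$$
4^{-n}\sup_{B_{1/4}}|g|\le(2s)^n|g(y)|\le C\int_{B_{cs}(y)}|g|\le C\|g\|_{B_1}.
$$
Lemma \ref{tilt} in $B_{1/4}$ now bounds $[\nabla h]_{\gamma,B_{1/8}}$ by $C\|g\|_{B_1}$.
\end{proof}

\section{Comparison with the frozen equation}\label{sec3}

Let $B=B_r(x_0)\subset\Omega$ with $r\le1$, and let $b=a(x_0,\cdot)$. Integrating the ellipticity condition along segments gives the usual inequality
\begin{equation}\label{mono}
\langle b(\xi)-b(\eta),\xi-\eta\rangle\ge c\,(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2.
\end{equation}
Thus $b$ is continuous, strictly monotone and coercive, with growth $p-1$. By the Browder--Minty theorem, \eqref{hom} has a unique solution $h\in u+W^{1,p}_0(B)$. We call it the \emph{replacement} of $u$ in $B$.

\begin{prop}\label{compare}
The replacement satisfies
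$$\|\nabla u-\nabla h\|_B\le C_2\,r^{\alpha_{\sigma,p,q}}\,(1+\|\nabla u\|_B).$$
\end{prop}

\begin{proof}
Write $v=u-h$, $\mu=\min\{\sigma,1-n/q\}$, $W=|\nabla u|+|\nabla h|$ and
$$
D=\|\nabla v\|_B,\qquad M=1+\|\nabla u\|_B,\qquad I=\frac1{|B|}\int_BW^{p-2}|\nabla v|^2,
$$
the integrand being zero where $W=0$. The H\"older and Sobolev inequalities give
$$
\int_B|fv|\le\|f\|_{L^n(B)}\|v\|_{L^{n/(n-1)}(B)}\le Cr^{1-n/q}\int_B|\nabla v|.
$$
Testing the equations for $u$ and $h$ with $v$, we find
$$
\int_B\langle b(\nabla u)-b(\nabla h),\nabla v\rangle=\int_B\langle a(x_0,\nabla u)-a(x,\nabla u),\nabla v\rangle+\int_Bfv.
$$
Hence, by \eqref{mono}, \eqref{structure} and \eqref{data},
$$I\le Cr^\mu M^{p-1}D.$$
If $p\ge2$, then $D^p\le I$, so $D\le Cr^{\mu/(p-1)}M$.

If $p<2$, H\"older's inequality gives $D^2\le I\,\|W\|_B^{2-p}$, whence
$$D\le Cr^\mu M^{p-1}(2M+D)^{2-p}.$$
Either $D\le M$, or this inequality yields $D^{p-1}\le CM^{p-1}$. In both cases $D\le CM$, and inserting this on the right gives $D\le Cr^\mu M$.
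\end{proof}

\section{Proof of the main theorem}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
Choose, in this order, $\theta\in(0,1/8]$, $L$, and $0<R\le\min\{1,\dist(K,\partial\Omega)\}$ so that
$$
4C_1\theta^\gamma\le\theta^\alpha,\qquad L=2+\frac{2C_1}{1-\theta^\alpha},\qquad 2C_2LR^\alpha\le\theta^{\alpha+n/p}.
$$
Fix $x_0\in K$. Let $h_k$ be the replacement of $u$ in $B^k:=B_{\theta^kR}(x_0)$, and set
$$\xi_0=0,\qquad\xi_{k+1}=\nabla h_k(x_0),\qquad N=1+\|\nabla u\|_{B^0}.$$
We claim that for all $k\ge0$,
\begin{equation}\label{ind}
\|\nabla u-\xi_k\|_{B^k}\le N\theta^{k\alpha}\qquad\text{and}\qquad|\xi_{k+1}-\xi_k|\le2C_1N\theta^{k\alpha}.
\end{equation}
The first inequality is clear for $k=0$. Suppose that the first holds for $k$ and the second for all smaller indices. Then $1+\|\nabla u\|_{B^k}\le2N+|\xi_k|\le LN$. As $\alpha\le\alpha_{\sigma,p,q}$, Proposition \ref{compare} gives
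$$
\|\nabla u-\nabla h_k\|_{B^k}\le C_2(\theta^kR)^\alpha LN\le\tfrac12\theta^{n/p}N\theta^{(k+1)\alpha}.
$$
In particular $\|\nabla h_k-\xi_k\|_{B^k}\le2N\theta^{k\alpha}$. Proposition \ref{decay} with $\xi=\xi_k$ now gives the second inequality in \eqref{ind}, and also
\begin{align*}
\|\nabla u-\xi_{k+1}\|_{B^{k+1}}
&\le\theta^{-n/p}\|\nabla u-\nabla h_k\|_{B^k}+\sup_{B^{k+1}}|\nabla h_k-\nabla h_k(x_0)|\\
&\le\tfrac12N\theta^{(k+1)\alpha}+2C_1\theta^\gamma N\theta^{k\alpha}\le N\theta^{(k+1)\alpha}.
\end{align*}
This proves \eqref{ind}.

Since $N\le C$, the vectors $\xi_k$ converge to a limit $G(x_0)$ with
$$
|G(x_0)|\le C,\qquad\|\nabla u-G(x_0)\|_{B_r(x_0)}\le Cr^\alpha\quad\text{for }0<r\le R.
$$
So $G(x_0)$ is the limit of the averages of $\nabla u$ at $x_0$. As $K$ is arbitrary, $G$ is defined throughout $\Omega$ and equals $\nabla u$ almost everywhere. If $x,y\in K$ and $0<r=|x-y|\le R/2$, then $B_r(y)\subset B_{2r}(x)$, and
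$$
|G(x)-G(y)|\le\|\nabla u-G(y)\|_{B_r(y)}+2^{n/p}\|\nabla u-G(x)\|_{B_{2r}(x)}\le Cr^\alpha.
$$
For $r>R/2$ the same bound follows from $|G|\le C$. Hence $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ and \eqref{mainest} holds.
\end{proof}

\section{Appendix: Fields with uniformly continuous derivative}

Suppose that, for some modulus of continuity $\varpi$,
\begin{equation}\label{modulus}
|\partial_\xi a(x,\xi+\eta)-\partial_\xi a(x,\xi)|\le|\xi|^{p-2}\,\varpi(|\eta|/|\xi|)\quad\text{for }|\eta|<|\xi|/2.
\end{equation}
Then \eqref{plain} is needed only for the frozen fields themselves.

\begin{thm}\label{variant}
Assume \eqref{structure}, \eqref{data} and \eqref{modulus}. Suppose that \eqref{plain} holds, with fixed $\gamma\in(0,1)$ and $C_0$, for the fields $b=a(x_0,\cdot)$, $x_0\in\Omega$. Then the conclusion of Theorem \ref{main} holds whenever $0<\alpha<\gamma$ and $\alpha\le\alpha_{\sigma,p,q}$, with $C$ depending also on $\gamma$, $C_0$ and $\varpi$.
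\end{thm}

In particular, under \eqref{modulus} no convention at the jumps of $\alpha_m$ is needed. For the model equation, $\gamma$ may be any exponent for which $p$-harmonic functions satisfy \eqref{plain}.

\begin{proof}
It suffices to prove Lemma \ref{tilt} for $b=a(x_0,\cdot)$, since other fields were used nowhere else. The normalization $|\xi|=1$ preserves \eqref{plain} and \eqref{modulus}. If $\varepsilon=\sup_{B_1}|\nabla h-\xi|\ge1/8$, we use \eqref{plain} as before.

If $\varepsilon<1/8$, difference quotients show that each component $w$ of $\nabla h-\xi$ is a $W^{1,2}_{\rm loc}$ solution of $\dv(A\nabla w)=0$, with $A=Db(\nabla h)$ bounded and uniformly elliptic. By \eqref{plain}, applied on smaller balls, and \eqref{modulus}, the modulus of continuity of $A$ in $B_{3/4}$ is controlled. For such linear equations and any $\gamma<1$,
$$[w]_{\gamma,B_{1/2}}\le C\sup_{B_{3/4}}|w|,$$
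where $C$ depends only on $n$, $\gamma$, the ellipticity bounds and that modulus \cite[Chapter 3]{HL}. The right side is at most $C\varepsilon$.
\end{proof}

\end{document}
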